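\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The exact decay rate of Dirac pseudomodes]{The exact decay rate of pseudomodes for non-self-adjoint Dirac operators}
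\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a complex electric potential whose imaginary part stays away from zero, with opposite signs, near the two infinities. The one-dimensional Dirac operator is shown to have pseudomodes for large real pseudoeigenvalues $\lambda$ as soon as $v$ is locally integrable. For positive mass and any $s>0$, the error of the best pseudomode is $\cO(|\lambda|^{-s})$ if and only if the Fourier transform of $\exp(2i\int_0^xv)$ decays at the same rate. No regularity or growth condition is imposed. The leading term of the error is identified, and matrix-valued potentials are treated as well.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}
A \emph{pseudomode} of an operator $H$ at a point $\lambda$ is a vector $\Psi$ for which $\|(H-\lambda)\Psi\|/\|\Psi\|$ is small. For non-normal operators, such vectors may exist far from the spectrum, which is then unstable under small perturbations. Davies \cite{Da} constructed them for semiclassical Schr\"odinger operators. Krej\v{c}i\v{r}\'ik and Siegl \cite{KS} found a WKB construction which works directly at large energies, and Krej\v{c}i\v{r}\'ik and Nguyen Duc \cite{KN} developed its relativistic counterpart.

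The main theorem of \cite{KN} has three hypotheses: the imaginary part of the potential changes sign between the two infinities, the potential has some derivatives, and these derivatives are controlled at infinity. The resulting error bound improves with the number of derivatives. A construction alone cannot tell whether this reflects the operator or only the method.

In this paper we show that the first hypothesis suffices for the existence of pseudomodes. For electric potentials, and under this hypothesis only, we then give a necessary and sufficient condition for every power-like rate of decay.

\subsection{The model and main results}
Let $m\ge0$ and $V=(V_{jk})\in L^1_\loc(\R;\C^{2\times2})$. In $L^2(\R)^2$ we consider
\[
H_V:=-i\sigma_1\partial_x+m\sigma_3+V,\qquad
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Its domain consists of all locally absolutely continuous $\Psi\in L^2(\R)^2$ with $H_V\Psi\in L^2(\R)^2$. This operator is closed, and for $V\in L^2_\loc$ it is the one studied in \cite{KN}. The error of the best pseudomode is
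\[
\nu(\lambda):=\inf_{\Psi\ne0}\frac{\|(H_V-\lambda)\Psi\|}{\|\Psi\|}.
\]
Unless stated otherwise, $\lambda$ is real and asymptotic statements refer to $|\lambda|\to\infty$. We write $\hat f(\xi):=\int_\R f(x)e^{-i\xi x}\dd x$.

Our results are simplest for electric potentials. The next theorem follows from Theorems~\ref{T.exist} and~\ref{T.exact}.

\begin{theorem}\label{T.main}
Let $V=vI$, where $v\in L^1_\loc(\R)$ satisfies
\begin{equation}\label{sign}
\limsup_{x\to-\infty}\Im v(x)<0<\liminf_{x\to+\infty}\Im v(x),
\end{equation}
and put $g(x):=\exp\big(2i\int_0^xv\big)$. Then $\nu(\lambda)\to0$. Moreover, the following holds if $m>0$ and $s>0$.
\begin{enumerate}[i)]
\item $\nu(\lambda)=\cO(|\lambda|^{-s})$ if and only if $\hat g(\xi)=\cO(|\xi|^{-s})$. The same is true with $o$ in place of $\cO$.
\item $\nu$ decays faster than every power if and only if $g$ is a Schwartz function.
\item If $\hat g(\xi)=\cO(|\xi|^{-s})$, then
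\begin{equation}\label{formula}
\nu(\lambda)=\frac{m\,|\hat g(2\lambda)|}{\|g\|_{L^1}}+o(|\lambda|^{-s})
\end{equation}
outside a set of density zero. No exceptional set is needed if $\Re v=\cO(|g|^{-\alpha})$ at infinity for some $\alpha\in[0,1/s)$.
\end{enumerate}
\end{theorem}

For large $|\lambda|$, the number $1/\nu(\lambda)$ is the norm of the resolvent (Proposition~\ref{P.W}), so the theorem also characterises its polynomial growth. Replacing $v$ by $v-i\beta$, one covers every horizontal line $\Im\lambda=\beta$ strictly between the two limits in \eqref{sign}. For $m=0$, all real $\lambda$ are eigenvalues.

\subsection{Comparison with earlier results}
\begin{enumerate}[a)]
\item The conclusion $\nu\to0$ is obtained in \cite[Thm.~1.1]{KN} for $v\in W^{2,\infty}_\loc$ with bounds on $v'$ and $v''$. Theorem~\ref{T.exist} removes all conditions on derivatives, for matrix potentials too.
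\item For $v\in W^{N+1,\infty}_\loc$, the best rate in \cite[Sec.~3.4]{KN} is $\cO(\lambda^{-N-1})$, and it deteriorates for rapidly growing potentials. Theorem~\ref{T.tame} gives $o(\lambda^{-N-2})$ under a growth condition on $\Re v$. This rate is optimal, and some growth condition is unavoidable. See Examples~\ref{E.KN}, \ref{E.Klein} and~\ref{E.opt}, where the matrix cases are also discussed.
\item To our knowledge, the exact behaviour of $\nu$ was known for two solvable models with $m>0$. These are $v=i\sgn x$, due to Boulton, Krej\v{c}i\v{r}\'ik and Nguyen Duc \cite{BKN}, and $v=ix$, due to Arnal, Nguyen Duc and Siegl \cite{ANS}. The results of \cite{ANS} for general potentials concern the regime $\Im\lambda\to\infty$, which we do not consider.
\item Decay of reflection coefficients is related to smoothness in scattering theory for decaying potentials, see \cite{Zh}. In our setting, $v$ is unrestricted at infinity, and the available bound on the nonlinear terms is of the same order as the Fourier transform. We handle them by combining the Riccati equation with analyticity in a half-plane. This idea comes from the layer stripping of \cite{SWG} and is related to local Borg--Marchenko theorems \cite{Si,CG}. Weyl solutions and Riccati expansions are classical, see \cite{CG}. A $\lambda$-dependent mollification was used for pseudomodes in \cite{KS}.
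\end{enumerate}

\subsection{Handy notations}
\begin{enumerate}[1)]
\item $\|\cdot\|$ is the $L^2$-norm, $u\cdot w:=u_1w_1+u_2w_2$, and $\Im M:=(M-M^*)/2i$ for a matrix $M$;
\item $f\lesssim h$ means $f\le Ch$ with $C$ independent of $x$ and $\lambda$, and $f\approx h$ means $f\lesssim h\lesssim f$;
\item $W^{\sigma,\infty}(\R)$ is the H\"older space for non-integer $\sigma>0$, and $W^{0,\infty}=L^\infty$;
\item $\cO(\Lambda^{-\infty})$ stands for a quantity which is $\cO(\Lambda^{-k})$ for every $k$.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{S.Ric} introduces the Riccati equation. Section~\ref{S.gen} uses it to construct pseudomodes for general matrix potentials. The exact rate is found in Section~\ref{S.exact}, which ends with examples and counterexamples.

\section{Riccati construction}\label{S.Ric}

\subsection{Warming-up}
Conjugation by the unitary matrix $(\sigma_1+\sigma_3)/\sqrt2$ turns $H_V$ into
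\[
H=-i\sigma_3\partial_x+Q,\qquad Q=\begin{pmatrix}a&p\\q&b\end{pmatrix},
\]
where, with the upper signs belonging to $a$ and $p$,
\[
a,b=\frac{V_{11}+V_{22}}2\pm\frac{V_{12}+V_{21}}2,\qquad
p,q=m+\frac{V_{11}-V_{22}}2\pm\frac{V_{21}-V_{12}}2 .
\]
In the electric case, $a=b=v$ and $p=q=m$. We set
\[
A(x):=\int_0^xa,\quad B(x):=\int_0^xb,\quad g:=e^{i(A+B)},\quad F:=\Im(A+B),\quad e_\lambda(x):=g(x)e^{-2i\lambda x}.
\]
Thus $|g|=e^{-F}$. The substitution $u_1=y_1e^{i\lambda x-iA}$, $u_2=y_2e^{-i\lambda x+iB}$ transforms the differential equation $(H-\lambda)u=0$ into
\begin{equation}\label{ysys}
y_1'=-ip\,e_\lambda\,y_2,\qquad y_2'=iq\,e_\lambda^{-1}y_1 .
\end{equation}
Where $u_2\neq0$, the quotients $r:=u_1/u_2$ and $R:=y_1/y_2=e_\lambda r$ satisfy the equivalent equations
\begin{gather}
\mathcal R_\lambda(r):=-ir'+(a+b-2\lambda)r+p+qr^2=0,\label{ric}\\
R'=-ip\,e_\lambda-iq\,e_\lambda^{-1}R^2.\label{Ric}
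\end{gather}
Conversely, let $r$ be any locally absolutely continuous function and $\chi$ a Lipschitz function. Then
\begin{equation}\label{ansatz}
(H-\lambda)\,\chi w\begin{pmatrix}r\\1\end{pmatrix}
=w\begin{pmatrix}\chi\mathcal R_\lambda(r)-i\chi'r\\ i\chi'\end{pmatrix},
\qquad w:=\exp\Big(-i\lambda x+iB+i\int_0^xqr\Big).
\end{equation}
Finally, if $(H-\lambda)u=f$ with $\lambda\in\C$, the current $J(u):=|u_1|^2-|u_2|^2$ obeys
\begin{equation}\label{flux}
J(u)'=2\big((\Im Q-\Im\lambda)u\big)\cdot\bar u-2\Im(f\cdot\bar u).
\end{equation}

\subsection{Solutions at large energies}
\begin{lemma}\label{L.av}
The fundamental matrix $Y_\lambda$ of \eqref{ysys} with $Y_\lambda(0)=I$ tends to $I$ locally uniformly as $|\lambda|\to\infty$.
\end{lemma}
\begin{proof}
Write \eqref{ysys} as $y'=M_\lambda y$. The norm of $M_\lambda$ is locally integrable and independent of $\lambda$. Hence $Y_\lambda$ is locally bounded, uniformly in $\lambda$. By the Riemann--Lebesgue lemma and equicontinuity, $K_\lambda(x):=\int_0^xM_\lambda$ tends to zero locally uniformly. An integration by parts gives $Y_\lambda-I=K_\lambda Y_\lambda-\int_0^xK_\lambda M_\lambda Y_\lambda$, and the claim follows.
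\end{proof}

\section{Pseudomodes for general matrix potentials}\label{S.gen}

\subsection{General shapes of the potentials}
Existence of pseudomodes will require only
\begin{equation}\label{weak}
\liminf_{|x|\to\infty}\frac{\Im B(x)}{|x|}\ge0 .
\end{equation}
The zero cannot be replaced by a negative number, because $\nu\ge|\beta|$ for $V=i\beta I$ with $\beta\in\R$. For power-like rates we use the following hypothesis.

\begin{assumption}\label{A.tame}
Let $N\ge1$ be an integer. Suppose that
\begin{enumerate}[1)]
\item $\Im B(x)\gtrsim F(x)\gtrsim|x|$ for all large $|x|$;
\item $p\in W^{N,\infty}_\loc$, $a+b\in W^{N-1,\infty}_\loc$ and $q\in W^{\max\{N-2,0\},\infty}_\loc$, and these three functions and their derivatives up to the indicated orders are $\cO(e^{\eta F})$ for every $\eta>0$.
\end{enumerate}
\end{assumption}

\subsection{Main results}
\begin{theorem}\label{T.exist}
If $V\in L^1_\loc$ satisfies \eqref{weak}, then $\nu(\lambda)\to0$.
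\end{theorem}
\begin{proof}
We use Shnol's truncation argument. Let $u$ be the solution with $u(0)=(0,1)$. By Lemma~\ref{L.av}, $|u|\to e^{-\Im B}$ locally uniformly. Let $\chi_n(x):=\min\{1,(n+1-|x|)_+\}$. Since $\|(H-\lambda)\chi_nu\|=\|\chi_n'u\|$, we have for each $n\geq1$
\[
\limsup_{|\lambda|\to\infty}\nu(\lambda)^2\le\frac{I_{n+1}}{I_n}-1,\qquad I_n:=\int_{-n}^ne^{-2\Im B}.
\]
By \eqref{weak}, $I_n=e^{o(n)}$. Hence the infimum of the right-hand side over $n$ is zero.
\end{proof}

\begin{theorem}\label{T.tame}
Under Assumption~\ref{A.tame}, $\nu(\lambda)=o(|\lambda|^{-N})$.
\end{theorem}
\begin{proof}
Define $r_1:=p$ and
\[
r_{j+1}:=-ir_j'+(a+b)r_j+q\sum_{k=1}^{j-1}r_kr_{j-k},\qquad 1\le j\le N.
\]
By induction, $r_j\in W^{N+1-j,\infty}_\loc$, and its derivatives up to this order are $\cO(e^{\eta F})$ for all $\eta>0$. Fix $f\in C_0^\infty(\R)$ and put $r:=\sum_{j=1}^N(2\lambda)^{-j}r_j+(2\lambda)^{-N-1}f$. Then
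\[
\mathcal R_\lambda(r)=(2\lambda)^{-N}(r_{N+1}-f)+\cO(|\lambda|^{-N-1}e^{\eta F}).
\]
Let $K>0$, and let $I_\lambda$ be the component of $\{F<K\log|\lambda|+1\}$ containing $0$. Put $\chi:=\min\{1,K\log|\lambda|+1-F\}$ on $I_\lambda$ and $\chi:=0$ elsewhere.

The interval $I_\lambda$ has length $\cO(\log|\lambda|)$, and $|r|+|qr|\lesssim|\lambda|^{-1/2}$ on it. Thus the function $w$ in \eqref{ansatz} satisfies $|w|=(1+o(1))|e^{iB}|$ uniformly on $I_\lambda$. Where $\chi'\ne0$, we have $F\ge K\log|\lambda|$ and $|\chi'|\le|a+b|\lesssim e^{\eta F}$. Hence $\|\chi'w\|=o(|\lambda|^{-N})$ if $K$ is large enough. Now \eqref{ansatz} yields
\[
\limsup_{|\lambda|\to\infty}|2\lambda|^N\nu(\lambda)\le\frac{\|(r_{N+1}-f)e^{iB}\|}{\|e^{iB}\|}.
\]
The right-hand side can be made arbitrarily small by the choice of $f$.
\end{proof}

\subsection{Applications}
\begin{example}\label{E.KN}
Let $V$ satisfy the assumption of \cite[Sec.~3.1]{KN} with $N\geq1$. Then $V_{jj}\in W^{N+1,\infty}_\loc$ and $V_{12},V_{21}\in W^{N,\infty}_\loc$. Near $\pm\infty$ one has $\pm F'\gtrsim1$ and $\Im B\gtrsim F$, and, for the available derivatives,
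\[
|\Im V_{jj}|\lesssim|F'|,\qquad |V_{jj}^{(k)}|\lesssim F^k|V_{jj}|,\qquad|(V_{21}-V_{12})^{(k)}|\lesssim F^{k+1}.
\]
In particular \eqref{weak} holds.

Suppose also that $\Re V_{jj}=\cO(e^{\eta F})$ for all $\eta>0$, as in all the examples of \cite[Sec.~3.5]{KN}. Then $|F''|\lesssim Fe^{\eta F}|F'|$ near infinity, and integration gives $|F'|\lesssim e^{2\eta F}$. Therefore Theorem~\ref{T.tame} applies and yields the last column below. The middle column is the best rate in \cite[Sec.~3.4]{KN}, without its additional cut-off error.
\[
\begin{array}{l|c|c}
&\text{earlier rate}&\text{new rate}\\\hline
\text{general }V&\cO(|\lambda|^{-N})&o(|\lambda|^{-N})\\
V_{12}=V_{21}&\cO(|\lambda|^{-N-1})&o(|\lambda|^{-N-1})\\
V_{12}=V_{21},\ V_{11}=V_{22}&\cO(|\lambda|^{-N-1})&o(|\lambda|^{-N-2})
\end{array}
\]
For superexponential potentials, the earlier rate drops to $\cO(|\lambda|^{-N+\delta})$, $\delta>0$, in all three rows. The new rates are unchanged.
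\end{example}

\section{The exact rate of decay}\label{S.exact}

\subsection{Allowable shapes of the potentials}
\begin{assumption}\label{A.sign}
Let $V\in L^1_\loc$. Suppose that
\begin{enumerate}[1)]
\item there are $c,x_0>0$ such that $\pm\Im V(x)\ge cI$ for almost all $x$ with $\pm x\ge x_0$;
\item $p,q\in L^\infty(\R)$.
\end{enumerate}
\end{assumption}
For electric potentials, this is precisely \eqref{sign}. Condition 1) passes to $Q$. It gives $\pm F'\ge2c$ for $\pm x\ge x_0$, whence
\begin{equation}\label{decay}
|g(t)|\lesssim e^{-2c|t-x|}|g(x)|\qquad\text{if }0\le x\le t\ \text{ or }\ t\le x\le0 .
\end{equation}
The substitution $(Q(x),\lambda,u(x))\mapsto(-Q(-x),-\lambda,u(-x))$ preserves the equation and the assumption. We therefore prove statements about the two half-lines only for the positive one.

By a \emph{rate of order} $s\ge0$ we mean a non-increasing function $\omega:[0,\infty)\to(0,\infty)$ such that
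\[
\omega(t)\lesssim\omega(2t),\qquad\omega(t)\to0,\qquad\omega(t)=t^{-s+o(1)}\quad\text{as }t\to\infty .
\]
We extend it to $\R$ as an even function. Every function which is $o(|t|^{-s})$ is $\cO(\omega)$ for some rate $\omega=o(|t|^{-s})$ of order $s$. Indeed, take $\omega(t)=(1+t)^{-s}/j$ on $[t_j,t_{j+1})$, where $0=t_1<t_2<\dots$ increase fast enough.

\subsection{Main results}
Put $G:=pg\in L^1(\R)$ and $C_V:=\big(\|e^{iA}\|\,\|e^{iB}\|\big)^{-1}$.

\begin{theorem}\label{T.exact}
Let Assumption~\ref{A.sign} hold and let $\omega$ be a rate of order $s$. If $s\ge2$, suppose in addition that either $p$ and $q$ are constants with $p\ne0$, or $g,qg\in W^{\sigma,\infty}(\R)$ for some $\sigma>s-2$. Then
\begin{equation}\label{equiv}
\nu=\cO(\omega)\quad\Longleftrightarrow\quad\hat G=\cO(\omega).
\end{equation}
If these conditions hold, then for each $\kappa>0$ the measure of the set
\begin{equation}\label{bad}
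\big\{\lambda:\ \Lambda\le|\lambda|\le2\Lambda,\ \ \big|\nu(\lambda)-C_V|\hat G(2\lambda)|\big|>\kappa\,\omega(\lambda)\big\}
\end{equation}
stays bounded as $\Lambda\to\infty$. The set is empty for large $\Lambda$ if, moreover, $p$ is Lipschitz and $\Re(a+b)=\cO(|g|^{-\alpha})$ at infinity, where $\alpha\ge0$ and $\alpha s<1$.
\end{theorem}

Example~\ref{E.counter} shows that none of the hypotheses for \eqref{equiv} can simply be dropped.

\subsection{Intermediate steps}
We first express $\nu$ through two solutions of the Riccati equation.

\begin{lemma}\label{L.Weyl}
Let condition 1) of Assumption~\ref{A.sign} hold. For complex $\lambda$ with $\pm\Im\lambda<c$, there is a solution $r_\pm(x,\lambda)$ of \eqref{ric} on $\{\pm x\ge x_0\}$ which is holomorphic in $\lambda$ and satisfies $|r_\pm|\le1$. For large real $\lambda$ it extends to $\{\pm x\ge0\}$, and it tends to zero locally uniformly there as $|\lambda|\to\infty$. If condition 2) holds as well, then, with $P:=1+\|p\|_\infty+3\|q\|_\infty$,
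\begin{equation}\label{disc}
|r_\pm(x,\lambda)|\le\frac P{P+2(c\mp\Im\lambda)},\qquad\pm x\ge x_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Im\lambda<c$. By \eqref{flux}, the current of a solution $u$ is non-decreasing on $[x_0,\infty)$. Hence
\begin{equation}\label{inv}
|u_1(X)|<|u_2(X)|\quad\Longrightarrow\quad|u_1|<|u_2|\ \text{ on }[x_0,X].
\end{equation}
For the solutions with $u(n)=(0,1)$, the quotients $u_1(x_0)/u_2(x_0)$ are thus holomorphic in $\lambda$ and bounded by $1$. By Montel's theorem, a subsequence converges to a holomorphic function $\zeta(\lambda)$ as $n\to\infty$. The solution with $u(x_0)=(\zeta(\lambda),1)$ satisfies $|u_1|\le|u_2|$ on $[x_0,\infty)$. It is non-trivial, so $u_2$ has no zero there. We put $r_+:=u_1/u_2$ and $R_+:=e_\lambda r_+$.

Let $\lambda$ be real and fix $X>x_0$. By Lemma~\ref{L.av}, the solution of \eqref{ysys} with $y(X)=(R_+(X),1)$ equals $y(X)+o(1)$ on $[0,X]$. So $R_+$ extends to $[0,X]$, with $|R_+|\le|g(X)|+o(1)$. Since $X$ is arbitrary, $r_+\to0$ locally uniformly.

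Testing $\Im Q\ge cI$ on the vectors $(1,e^{i\theta})$ gives $F'\ge2c+|p-\bar q|$ on $[x_0,\infty)$. Wherever $r=r_+\ne0$, equation \eqref{ric} therefore implies
\[
|r|'\ge(F'-2\Im\lambda)|r|-\big|p-|r|^2\bar q\big|\ge2(c-\Im\lambda)|r|-P(1-|r|).
\]
If \eqref{disc} failed at some point, $|r|$ would grow without bound to the right of it. This contradicts $|r|\le1$.
\end{proof}

For large real $\lambda$, we define
\[
W(\lambda):=r_+(0,\lambda)-r_-(0,\lambda).
\]

\begin{proposition}\label{P.W}
Under condition 1) of Assumption~\ref{A.sign}, $\nu(\lambda)=(C_V+o(1))|W(\lambda)|$. For large $|\lambda|$, either $W(\lambda)=0$ and $\lambda$ is an eigenvalue, or $H-\lambda$ has a bounded inverse, of norm $1/\nu(\lambda)$.
\end{proposition}
\begin{proof}
Let $\phi$ solve $(H-\lambda)\phi=0$ on each half-line, with $\phi(0\pm)=(r_\pm(0),1)$. The function $\tilde\phi:=e^{i(A-B)}(\phi_2,\phi_1)$ solves the same equation with $(Q,\lambda)$ replaced by $(-Q^T,-\lambda)$. On $[x_0,\infty)$ we have $J(\phi)\le0\le J(\tilde\phi)$, so \eqref{flux} gives
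\[
2c\int_X^\infty|\phi|^2\le|\phi(X)|^2,\qquad2c\int_X^\infty|\tilde\phi|^2\le|\tilde\phi(X)|^2,\qquad X\ge x_0 .
\]
By Lemmas~\ref{L.av} and~\ref{L.Weyl}, $|\phi|\to|e^{iB}|$ and $|\tilde\phi|\to|e^{iA}|$ locally uniformly. With the tail bounds above, this shows $\|\phi\|\to\|e^{iB}\|$ and $\|\tilde\phi\|\to\|e^{iA}\|$.

Let $u$ be in the domain of $H$ and $f:=(H-\lambda)u$. On each half-line, the integrable function $\sigma_3u\cdot\tilde\phi$ has the derivative $if\cdot\tilde\phi$. Hence
\begin{equation}\label{green}
u_1(0)-r_\pm(0)u_2(0)=-i\int_0^{\pm\infty}f\cdot\tilde\phi,\qquad\text{and so}\qquad Wu_2(0)=i\int_\R f\cdot\tilde\phi .
\end{equation}
Thus $w:=u-u_2(0)\phi$ satisfies $|w(0\pm)|\lesssim\|f\|$, and $(H-\lambda)w=f$ away from $0$. The real number $\lambda$ does not contribute to $(|w|^2)'$, so Gr\"onwall's lemma gives $|w|\lesssim\|f\|$ on $[-x_0,x_0]$. Integrating \eqref{flux} up to a sequence of points along which $w\to0$, we get
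\[
2c\int_{x_0}^\infty|w|^2\le|w(x_0)|^2+2\|f\|\|w\|.
\]
Altogether, $\|u-u_2(0)\phi\|\lesssim\|f\|$.

If $W=0$, then $\phi$ is an eigenfunction. Otherwise the two half-line solutions are linearly independent. By variation of constants, the range of $H-\lambda$ then contains all compactly supported $f\in L^2(\R)^2$. From \eqref{green} we conclude that
\[
\frac1{\nu}=\frac{\|\phi\|\|\tilde\phi\|}{|W|}+\cO(1).
\]
The asymptotics follows because $W\to0$. Finally, a closed operator which is bounded below and has dense range is invertible.
\end{proof}

From now on the whole of Assumption~\ref{A.sign} is in force. For large real $\lambda$, let $r:=r_\pm$ on $\{\pm x>0\}$, and put $R:=e_\lambda r$ and $\cN:=q\,e_\lambda r^2$. Then $|r|\le1$. Integrating \eqref{Ric}, we find
\begin{equation}\label{integr}
R(x)-R(x_-)=W-i\int_{x_-}^xG(t)e^{-2i\lambda t}\dd t-i\int_{x_-}^x\cN,\qquad x_-<0<x .
\end{equation}
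In particular,
\begin{equation}\label{Born}
W(\lambda)=i\hat G(2\lambda)+i\int_\R\cN .
\end{equation}
Our task is to estimate the last integral. The next lemma allows us to discard the far part of the potential.

\begin{lemma}\label{L.comp}
Let $\lambda\in\R$ and $X\ge x_0$. The solution $\tilde R=e_\lambda\tilde r$ of \eqref{Ric} with $\tilde R(X)=0$ exists on $[x_0,X]$. On this interval, $|\tilde r|<1$ and
\[
|R(x)-\tilde R(x)|\le\frac P{2c}\,|g(X)|\exp\Big(2\|q\|_\infty\int_x^X|\tilde r|\Big).
\]
\end{lemma}
\begin{proof}
The first claims follow from \eqref{inv}. Let $y^\zeta$ solve \eqref{ysys} with $y^\zeta(X)=(e_\lambda(X)\zeta,1)$. The function $\zeta\mapsto y_2^\zeta(x)$ is affine and, by \eqref{inv}, has no zero in the open unit disc. Therefore $|y_2^\zeta(x)|\ge(1-|\zeta|)|y_2^0(x)|$. Take $\zeta=r(X)$. Wronskians of \eqref{ysys} are constant, so
\[
|R(x)-\tilde R(x)|=\frac{|\zeta\,g(X)|}{|y_2^\zeta(x)y_2^0(x)|}\le\frac{|\zeta|}{1-|\zeta|}\,\frac{|g(X)|}{|y_2^0(x)|^2}.
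\]
Now use \eqref{disc} and $y_2^0(x)=\exp(-i\int_x^Xq\tilde r)$.
\end{proof}

We now work on one range of energies at a time. For the rest of this subsection, suppose that
\begin{equation}\label{reg}
g,\ pg,\ qg\in W^{\sigma,\infty}(\R),\qquad\sigma\ge0,\qquad0<s'<\sigma+2 .
\end{equation}
For $\sigma=0$, this imposes nothing on $V$. We call a sequence $(\lambda_n,\eps_n)$ \emph{admissible} if, with the abbreviations $\Lambda:=|\lambda_n|$ and $\eps:=\eps_n$,
\[
\Lambda\to\infty,\qquad\Lambda^{-s'}\le\eps\to0,\qquad|\hat G(2\lambda)|\le\eps\quad\text{whenever }|\lambda-\lambda_n|\le\Lambda/2 .
\]
Fix such a sequence and put
\[
\cB:=[\lambda_n-\Lambda/4,\lambda_n+\Lambda/4],\qquad z(x):=|g(x)|/\eps .
\]
All estimates below are uniform in $\lambda\in\cB$ and hold for large $n$. The threshold for $n$ may depend on the fixed parameters $T$ and $\theta$. \emph{The implicit constants do not depend on $T$ and $\theta$}, unless a subscript says so.

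For fixed $T>0$, the set $\{z\ge T\}$ is an interval of length $\cO(\log\Lambda)$ which contains $[-x_0,x_0]$. By \eqref{decay}, for each $\gamma>0$,
\begin{equation}\label{zint}
\int_{\{z\ge T\}}z^{-\gamma}\lesssim T^{-\gamma},\qquad\int_{\{z\le T\}}z^\gamma\lesssim T^\gamma,\qquad\int_{\{z\le T\}}|\cN|\lesssim T\eps .
\end{equation}

\begin{proposition}\label{P.direct}
For every fixed $T\ge1$,
\[
|r|\lesssim z^{-1/2}\quad\text{on }\{z\le T\},\qquad\qquad\Big|\int_{\{z\ge T\}}\cN\Big|\lesssim\eps\,T^{-1/2}.
\]
In particular, $|W|\lesssim\eps$ on $\cB$.
\end{proposition}
\begin{proof}
Choose $\delta\in(0,1)$ with $(1-\delta)(\sigma+2)>s'$, and put
\[
\ell:=\Lambda^{\delta-1},\qquad\tau:=\ell^\sigma,\qquad\mu:=\min\{|g|,\tau\},\qquad\beta:=\eps\log(2+z)+\ell\mu .
\]
Then $\ell^2\tau\log\Lambda=o(\eps)$. We write $f\in\cS(w)$ if $|f^{(k)}|\le C_k\ell^{-k}w$ on $\R$ for all $k\geq0$, with $C_k$ independent of $n$ and $\lambda$. If $f\in\cS(|g|)$, integration by parts shows that $\hat f(\xi)=\cO(\Lambda^{-\infty})$ for $|\xi|\ge\Lambda$.

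\emph{Step 1: mollification towards infinity.}
Fix a smooth non-decreasing $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix $\varphi\in C_0^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,\lfloor\sigma\rfloor$. Define
\[
f_\ell(x):=\int_0^1\big[\vartheta(x)f(x+\ell t)+(1-\vartheta(x))f(x-\ell t)\big]\varphi(t)\dd t .
\]
For $f\in\{g,pg,qg\}$, inequality \eqref{decay} gives $f_\ell\in\cS(|g|)$. Together with Taylor's formula and \eqref{reg}, this yields $|f-f_\ell|\lesssim\mu$. In particular, $|g_\ell|^2+\tau^2\approx(|g|+\tau)^2$. As a substitute for $q/g$ we take
\[
\Theta:=(qg)_\ell\Big(\frac{\overline{g_\ell}}{|g_\ell|^2+\tau^2}\Big)^2\in\cS\Big(\frac{|g|^3}{(|g|+\tau)^4}\Big)\subset\cS(1/|g|).
\]
Since $g\overline{g_\ell}/(|g_\ell|^2+\tau^2)=1+\cO(\tau/(|g|+\tau))$, we have
\begin{equation}\label{Theta}
|\Theta-q/g|\lesssim\mu/|g|^2 .
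\end{equation}

\emph{Step 2: the linear term.}
Let $h:=G-G_\ell$. We claim that
\begin{equation}\label{lin}
\Big|\int_x^\infty h(t)e^{-2i\lambda t}\dd t\Big|\lesssim\beta(x)\qquad\text{if }x\ge0\text{ and }z(x)\ge1 .
\end{equation}
Write $z=z(x)$ and $d:=\max\{\ell,1/z\}\le1$, and let
\[
\chi(t):=\vartheta\Big(\frac{t-x}d\Big)-\vartheta\Big(\frac{t-x}z\Big).
\]
We have $|h|\lesssim\mu$. By \eqref{decay}, replacing the indicator function of $[x,\infty)$ by $\chi$ causes an error of at most a constant times
\[
d\,\mu(x)+|g(x)|\int_0^\infty\frac tz\,e^{-2ct}\dd t\lesssim\ell\mu(x)+\eps .
\]
Next, $|\hat\chi(\xi)|=|\widehat{\vartheta'}(d\xi)-\widehat{\vartheta'}(z\xi)|/|\xi|$. Since $1/d\le z$ and $d\Lambda\ge\Lambda^\delta$, it follows that
\[
\|\hat\chi\|_{L^1}\lesssim1+\log(z/d)\lesssim\log(2+z),\qquad\int_{|\xi|>\Lambda/2}|\hat\chi|=\cO(\Lambda^{-\infty}).
\]
The function $\hat h$ is uniformly bounded, and $|\hat h(2\lambda-\xi)|\le2\eps$ for $|\xi|\le\Lambda/2$ by admissibility. Thus $|\widehat{\chi h}(2\lambda)|\lesssim\eps\log(2+z)$, which proves \eqref{lin}.

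\emph{Step 3: an approximate solution.}
Put $\rho_0:=0$ and $\rho_{j+1}:=(G_\ell+\Theta\rho_j^2-i\rho_j')/2\lambda$. By induction,
\[
\rho_j\in\cS(|g|/\Lambda),\qquad\rho_{j+1}-\rho_j\in\cS(|g|\Lambda^{-1-j\delta}).
\]
Fix $j$ with $j\delta\ge\sigma+2$ and let $\rho:=\rho_j$. Then
\[
\rho'-2i\lambda\rho+iG_\ell+i\Theta\rho^2=2i\lambda(\rho_{j+1}-\rho_j)=\cO(\mu/\Lambda^2).
\]
Write $R=\rho e^{-2i\lambda x}+S$ and expand the square in $\cN=q\,e_\lambda^{-1}R^2$. By \eqref{Theta} and \eqref{Ric},
\begin{equation}\label{Seq}
\big|\cN-\Theta\rho^2e^{-2i\lambda x}\big|+\big|S'+ihe^{-2i\lambda x}\big|\lesssim\Phi[S]:=\frac{|S|^2}{|g|}+\frac{|S|}\Lambda+\frac\mu{\Lambda^2}.
\end{equation}
This computation applies equally to any other solution of \eqref{Ric}. Moreover,
\[
\Phi[\beta]\lesssim\eps z^{-1/2}+\eps\Lambda^{-1}\log\Lambda+\ell^2\tau .
\]
So \eqref{zint} gives, for every fixed $T\ge1$,
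\begin{equation}\label{Phi}
\int_{\{z\ge T\}}\Phi[\beta]\lesssim\eps\,T^{-1/2}.
\end{equation}

\emph{Step 4: the bound $|S|\lesssim\beta$.}
Let $K\ge1$, and let $X>x_0$ satisfy $z(X)=K$. Take $\tilde R$ from Lemma~\ref{L.comp} and put $\tilde S:=\tilde R-\rho e^{-2i\lambda x}$. Then $|\tilde S(X)|\lesssim K\eps/\Lambda$. By \eqref{lin} and \eqref{decay}, there is $C_1$, independent of $K$, such that for large $n$
\[
|\tilde S(X)|+\Big|\int_x^Xh(t)e^{-2i\lambda t}\dd t\Big|\le C_1\beta(x),\qquad0\le x\le X .
\]
Suppose that $|\tilde S|\le2C_1\beta$ on $[x,X]$. Then \eqref{Seq} and \eqref{Phi} yield $|\tilde S(x)|\le C_1\beta(x)+C_2\eps K^{-1/2}$, with $C_2$ independent of $K$. Since $\beta\ge\eps$ on $[0,X]$, we can fix $K$ so large that this bound is at most $\frac32C_1\beta(x)$. By continuity, $\tilde R$ exists on $[0,X]$ and $|\tilde S|\le2C_1\beta$ there.

It follows that $|\tilde r|\lesssim\Lambda^{-1}+\beta/|g|\lesssim\ell+z^{-1/2}$, and so $\int_0^X|\tilde r|\lesssim1$. Lemma~\ref{L.comp} now gives $|R-\tilde R|\lesssim\eps$ on $[x_0,X]$. This bound extends to $(0,x_0]$, because $(R-\tilde R)'=-iq(r+\tilde r)(R-\tilde R)$. For $x\ge X$ we simply have $|S|\lesssim|g|\lesssim\eps$. Hence $|S|\lesssim\beta$ on the positive half-line and, by symmetry, on the negative one.

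\emph{Step 5: conclusion.}
We obtain $|r|\lesssim\ell+z^{-1/2}$, which gives the first claim. The function $\Theta\rho^2$ belongs to $\cS(|g|/\Lambda^2)$. Therefore the integral of $\Theta\rho^2e^{-2i\lambda x}$ is $\cO(\Lambda^{-\infty})$ over $\R$ and $\cO(T\eps/\Lambda^2)$ over $\{z\le T\}$. The second claim now follows from \eqref{Seq} and \eqref{Phi}. For the last one, take $T=1$ and use \eqref{Born} and \eqref{zint}.
\end{proof}

In the region $z\approx1$, we only know that $\cN=\cO(\eps)$, so it might cancel the Fourier transform in \eqref{Born}. The next proposition shows that this cannot happen on the whole of $\cB$.

\begin{proposition}\label{P.inverse}
If $\sup_{\cB}|W|=o(\eps)$, then $\hat G(2\lambda_n)=o(\eps)$.
\end{proposition}
\begin{proof}
Fix $0<\theta<1<T$. Let $\{z\ge T\}=[x_-,x_+]$, and let $X>x_+$ satisfy $z(X)=\theta$. Put $\psi(\lambda):=(1-8|\lambda-\lambda_n|/\Lambda)_+$ and, for $x\in[x_+,X]$,
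\[
U(x):=\sup_{\lambda\in\R}\psi(\lambda)|r_+(x,\lambda)|,\qquad D(x):=T^{-1/2}+\int_{x_+}^xz^{1/2}U .
\]
We shall derive a differential inequality for $D$.

\emph{Step 1: splitting.}
Fix $x\in[x_+,X]$ and write $r_+(x,\lambda)=Z(\lambda)+E(\lambda)$, where
\[
Z(\lambda):=\frac1{e_\lambda(x)}\Big(e_\lambda(x_-)\,r_-(x_-,\lambda)-i\int_{x_-}^xG(t)e^{-2i\lambda t}\dd t\Big).
\]
The function $Z$ is holomorphic for $\Im\lambda>-c$, and $|Z|\lesssim1/|g(x)|\le\Lambda^{s'}/\theta$ for $\Im\lambda\ge0$. On $\cB$, identity \eqref{integr} says that $e_\lambda(x)E=W-i\int_{x_-}^x\cN$. By Proposition~\ref{P.direct}, $|\cN|\lesssim\eps z^{1/2}|r|$ on $[x_+,X]$, and
\[
|E(\lambda)|\lesssim\frac1{z(x)}\Big(T^{-1/2}+\int_{x_+}^xz(t)^{1/2}|r_+(t,\lambda)|\dd t\Big),\qquad\lambda\in\cB .
\]
Consequently,
\begin{equation}\label{Eb}
\psi|E|\lesssim\frac{D(x)}{z(x)}\ \text{ on }\R,\qquad|E|\lesssim_{T,\theta}1\ \text{ on }\cB,\qquad|E|\lesssim_\theta\Lambda^{s'}\ \text{ on }\R .
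\end{equation}

\emph{Step 2: elimination of $Z$.}
Let $\eta:=(2+z(x)/D(x))^{-1}$. This number lies in the fixed interval $[(2+T^{3/2})^{-1},1/2]$, so the terms $o(1)$ below are uniform in $x$. Fix an integer $M>2s'$ and put
\[
k(t):=\frac1{2\pi i}\Big(\frac1{t+i/\eta}-\frac1{t+i\eta}\Big),\qquad k_n(t):=\frac{k(t)}{(1-it/\sqrt\Lambda)^{M}}.
\]
On $\R$ we have $|k_n|\le|k|$, $\|k\|_{L^1}\lesssim\log(1/\eta)$ and $\|k_n-k\|_{L^1}=o(1)$. Closing the contour in the lower half-plane, we find
\[
\int_\R r_+(x,\lambda+t)k(t)\dd t=r_+(x,\lambda-i\eta)-r_+(x,\lambda-i/\eta)=r_+(x,\lambda)+\cO(\eta).
\]
The last equality uses \eqref{disc} and Cauchy's estimate in $\{\Im\lambda<c\}$. Closing the contour in the upper half-plane gives $\int_\R Z(\lambda+t)k_n(t)\dd t=0$. Therefore
\[
r_+(x,\lambda)=\int_\R E(\lambda+t)k_n(t)\dd t+\cO(\eta)+o(1).
\]
Multiply this by $\psi(\lambda)$, assuming $\psi(\lambda)\ne0$. For $|t|>\Lambda/8$ we have $|k_n|\lesssim\Lambda^{-M/2}|k|$, so these $t$ contribute $o(1)$ by the third bound in \eqref{Eb}. For $|t|\le\Lambda/8$ we have $\lambda+t\in\cB$ and $\psi(\lambda)\le\psi(\lambda+t)+8|t|/\Lambda$. The term with $8|t|/\Lambda$ contributes $o(1)$ by the second bound in \eqref{Eb}. The first bound then gives
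\[
U\lesssim\frac Dz\log\frac1\eta+\eta+o(1)\lesssim\frac Dz\log\Big(2+\frac zD\Big)\qquad\text{on }[x_+,X].
\]
Here we used $\eta\le D/z$ and $D/z\ge T^{-3/2}$.

\emph{Step 3: Osgood's argument.}
We have shown that
\[
D'=z^{1/2}U\lesssim z^{-1/2}\log(2+z)\;D\log(2+1/D).
\]
By \eqref{zint}, this implies
\[
\int_{T^{-1/2}}^{D(X)}\frac{\mathrm dy}{y\log(2+1/y)}\lesssim\int_{\{z\ge\theta\}}z^{-1/2}\log(2+z)\le C_\theta ,
\]
where $C_\theta$ does not depend on $T$. The integral on the left diverges at $0$. Given $\theta$, we can thus fix $T\ge\theta^{-2}$ so large that $D(X)\le\theta$ for all large $n$.

Since $\psi(\lambda_n)=1$, at $\lambda=\lambda_n$ we get $\int_{x_+}^X|\cN|\lesssim\eps D(X)\le\theta\eps$. The same holds on the negative half-line. The regions $\{z\ge T\}$ and $\{z\le\theta\}$ contribute $\cO(\theta\eps)$ to $\int_\R\cN$, by Proposition~\ref{P.direct} and \eqref{zint}. Now \eqref{Born} gives $\limsup_n|\hat G(2\lambda_n)|/\eps\lesssim\theta$, and $\theta$ is arbitrary.
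\end{proof}

The last lemma identifies energies at which the nonlinear term is negligible.

\begin{lemma}\label{L.asym}
For every $\kappa>0$ there are $T>1$ and $\eta>0$ with the following property. If $n$ is large and $\lambda\in\cB$ satisfies
\begin{equation}\label{NR}
\Big|\int_IG(t)e^{-2i\lambda t}\dd t\Big|\le\eta\eps\qquad\text{for all intervals }I\subset\{1/T\le z\le T\},
\end{equation}
then $|W(\lambda)-i\hat G(2\lambda)|\le\kappa\eps$. The measure of the set of $\lambda$ violating \eqref{NR} is bounded uniformly in $n$.
\end{lemma}
\begin{proof}
Let $[x_+,X]$ be the right component of $\{1/T\le z\le T\}$. Its length is at most $c^{-1}\log T$. Take $\tilde R$ from Lemma~\ref{L.comp}. By \eqref{Ric} and \eqref{NR},
\[
|\tilde R(x)|\le\eta\eps+\|q\|_\infty\int_x^X|\tilde R|,\qquad x\in[x_+,X].
\]
If $\eta=\eta(T)$ is small, Gr\"onwall's lemma gives $|\tilde R|\le\eps/T$. Then $\int_{x_+}^X|\tilde r|\lesssim1$ by \eqref{zint}, and Lemma~\ref{L.comp} yields $|R|\lesssim\eps/T$ on $[x_+,X]$. Hence
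\[
\int_{x_+}^X|\cN|\lesssim\frac\eps{T^2}\int_{x_+}^Xz^{-1}\lesssim\frac\eps T .
\]
With Proposition~\ref{P.direct} and \eqref{zint}, we get $|\int_\R\cN|\lesssim\eps T^{-1/2}$. The first claim follows by taking $T$ large.

Divide $\{1/T\le z\le T\}$ into $M=\cO_{T,\eta}(1)$ intervals $I_j$ with $\int_{I_j}|G|\le\eta\eps/4$. If \eqref{NR} fails, then $|\int_{I_j}G(t)e^{-2i\lambda t}\dd t|\ge\eta\eps/2M$ for some $j$. Since $\int_{I_j}|G|^2\lesssim_T\eps^2$, the second claim follows from Plancherel's theorem and Chebyshev's inequality.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{T.exact}]
By Proposition~\ref{P.W}, we may replace $\nu$ by $C_V|W|$. Assume first that \eqref{reg} holds with some $s'>s$. For $s<2$ this is automatic, with $\sigma=0$.

Let $\hat G=\cO(\omega)$. The two sequences $\lambda_n=\pm(5/4)^n$, with $\eps_n=C\omega(\lambda_n)$ and $C$ large, are admissible. Their intervals $\cB$ cover a neighbourhood of infinity. Proposition~\ref{P.direct} gives $W=\cO(\omega)$, and Lemma~\ref{L.asym} bounds the measure of \eqref{bad}.

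Under the last hypothesis of the theorem, $|G'|\lesssim|g|(|F'|+|g|^{-\alpha})$ near infinity. The supremum and the variation of $G$ on $\{1/T\le z\le T\}$ are then $\cO_T(\eps^{1-\alpha})=o(\Lambda\eps)$. One integration by parts shows that \eqref{NR} holds on all of $\cB$ for large $n$. So \eqref{bad} is eventually empty.

Conversely, let $W=\cO(\omega)$, put $f(\lambda):=|\hat G(2\lambda)|$, and suppose that $f/\omega$ is unbounded. Choose $L>1$ with $\omega(t/2)\le L\omega(t)$ for all $t$. Given $n$, start at a point $\lambda$ where $f/\omega\ge n$. If there is $\lambda'$ with $|\lambda'-\lambda|\le|\lambda|/2$ and $f(\lambda')>Lf(\lambda)$, move to $\lambda'$. Such a move does not decrease $f/\omega$. As $f$ is bounded, the process stops, at a point which we call $\lambda_n$.

Put $\eps_n:=Lf(\lambda_n)\ge n\,\omega(\lambda_n)$. Then $|\lambda_n|\to\infty$, and $\eps_n\to0$ by the Riemann--Lebesgue lemma. After finitely many terms are dropped, the sequence is admissible, and $\sup_\cB|W|\lesssim\omega(\lambda_n)=o(\eps_n)$. Proposition~\ref{P.inverse} gives $f(\lambda_n)=o(\eps_n)$, a contradiction. Hence $\hat G=\cO(\omega)$.

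It remains to justify \eqref{reg} for $s\ge2$ when one side of \eqref{equiv} holds. We use induction on $\lfloor2s\rfloor$. Either side implies $\hat G(\xi)=\cO(|\xi|^{-s+1/2})$. For the right side this is clear. For the left side it follows from the theorem for the rate $(1+t)^{-s+1/2}$. By Fourier inversion, $G\in W^{\sigma,\infty}(\R)$ for all $0\le\sigma<s-3/2$. Under either of the additional hypotheses, \eqref{reg} therefore holds with some $\sigma>s-2$ and $s'>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Theorem~\ref{T.exist} gives $\nu\to0$. For $m>0$, Theorem~\ref{T.exact} applies to every rate, with $p=q=m$, $G=mg$ and $C_V=1/\|g\|_{L^1}$. This proves i); for the version with $o$, use the observation following the definition of rates.

If $\hat g$ decays faster than every power, all derivatives of $g$ are bounded. Since $g$ decays exponentially, interpolation on unit intervals shows that its derivatives do too. Thus $g$ is a Schwartz function. The converse is clear, and ii) follows from i).

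For iii), take the union of the sets \eqref{bad} with $\Lambda=2^j$ and $\kappa=\kappa_j$, where $\kappa_j\to0$ slowly enough.
\end{proof}

\subsection{Applications}
Throughout, $m>0$.

\begin{example}[Power-like potentials]
Let $v(x)=i\sgn(x)|x|^\gamma$, where $\gamma>-1$ is not an odd integer. Then $g=\exp(-2|x|^{\gamma+1}/(\gamma+1))$. Its singularity at the origin gives $\hat g(\xi)\sim4\Gamma(\gamma+1)\cos(\pi\gamma/2)|\xi|^{-\gamma-2}$. By \eqref{formula},
\[
\nu(\lambda)\sim\frac{m\,\Gamma(\gamma+1)\,|\cos(\pi\gamma/2)|}{2^\gamma\,\|g\|_{L^1}}\,|\lambda|^{-\gamma-2}.
\]
For $\gamma=0$ this is $m/\lambda^2$, in agreement with \cite[Thm.~2.1]{BKN}.
\end{example}

\begin{example}[Large real parts]\label{E.Klein}
Let $v(x)=e^x+i\gamma\tanh x$ with $\gamma>0$. This real-analytic potential satisfies the assumption of \cite[Sec.~3.1]{KN} for every $N$. Here $g=e^{2i(e^x-1)}(\cosh x)^{-2\gamma}$. As $\lambda\to-\infty$, $\hat g(2\lambda)$ decays rapidly. As $\lambda\to+\infty$, stationary phase at $x=\log\lambda$ gives $|\hat g(2\lambda)|\sim4^\gamma\sqrt\pi\,\lambda^{-s}$ with $s=2\gamma+1/2$. Where $|g|\approx\lambda^{-s}$, we have $|e^x-\lambda|\gtrsim e^x+\lambda$, so \eqref{NR} holds by integration by parts. Hence
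\[
\nu(\lambda)\sim\frac{m\,4^\gamma\sqrt\pi}{\|g\|_{L^1}}\,\lambda^{-2\gamma-1/2},\qquad\lambda\to+\infty .
\]

In fact, smoothness and \eqref{sign} imply no rate at all. Given a rate $\omega$, choose $\lambda_n$ with $\omega(\lambda_n)\le e^{-3n}$. Let $\Im v=\tanh x$, and let $\Re v$ be smooth and equal to $\lambda_n$ on $[n,n+1/2]$ for $n\geq1$. For a non-zero $0\le\chi\in C_0^\infty(0,1/2)$, we have $|\int\chi(x-n)e_{\lambda_n}(x)\dd x|\approx e^{-2n}$. If $\hat g$ were $\cO(\omega)$, Parseval's identity would bound this integral by $\cO(\omega(\lambda_n))$. Thus $\nu\ne\cO(\omega)$.
\end{example}

\begin{example}[Optimality of the rates in Example~\ref{E.KN}]\label{E.opt}
Let $k\geq1$ and let $\omega=o(t^{-k})$ be a rate of order $k$. On the $C^k$ functions supported in $[0,1]$, the functional $h\mapsto\hat h(\xi)$ has norm $\approx|\xi|^{-k}$ for large $|\xi|$. By the uniform boundedness principle, there is an arbitrarily small such $h$ with $\hat h\ne\cO(\omega)$. Put $g_0:=\cosh^{-2}x$ and consider
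\[
V=i\tanh(x)I+\frac h{g_0}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
V=i\tanh(x)I+\frac h{g_0}\sigma_3,\qquad
V=\frac{(g_0+h)'}{2i(g_0+h)}\,I,
\]
with $k=N$, $N+1$ and $N+2$, respectively. These potentials belong to the three rows of the table. In each case, $G-mg_0$ is a non-zero multiple of $h$. Theorem~\ref{T.exact} gives $\nu\ne\cO(\omega)$. Hence none of the three new rates can be improved.
\end{example}

\begin{example}[Limits of the criterion]\label{E.counter}
The equivalence \eqref{equiv} fails in each of the following situations.
\begin{enumerate}[1)]
\item \emph{Semi-definite $\Im V$.} Let $V=\operatorname{diag}(w+i\sgn x,\,w)$, where $w$ is a real, locally bounded step function which takes every rational value on arbitrarily long intervals. Trial functions $(0,\chi)$ for $H_V$ show that $\nu(\lambda)=0$ whenever $\lambda+m$ is rational. By continuity, $\nu\equiv0$. But $G=(m+\frac i2\sgn x)g$ has a jump, so $\hat G\ne\cO(|\xi|^{-3/2})$.

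\item \emph{Unbounded $p$ and $q$.} Let $a=b=i\sgn x$, $\lambda_n=e^{4n^2}$ and
\[
p=\bar q=\sum_{n\ge1}n\,e^{2i\lambda_nx}\,\mathbf 1_{[n^2,n^2+1]}.
\]
Then $r_-=0$ and $|\hat G(2\lambda_n)|\approx n\lambda_n^{-1/2}$. For $2\lambda_{n-1}\le|\lambda|\le2\lambda_n$ and $0\le x\le n^2$,
\[
|R(n^2)|\le e^{-2n^2},\qquad\Big|\int_x^{n^2}p\,e_\lambda\Big|\lesssim\frac1{|\lambda|}\lesssim e^{-2n^2},\qquad\int_0^{n^2}\Big|\frac qg\Big|=o(e^{2n^2}).
\]
A continuity argument in \eqref{Ric} gives $|W|\lesssim e^{-2n^2}$. So $\nu=\cO(|\lambda|^{-1/2})$ by Proposition~\ref{P.W}, although $\hat G\ne\cO(|\xi|^{-1/2})$.

\item \emph{Rough $q$ and $s>2$.} Let $a=b=ix$ and $p=1$, and let $q$ be bounded and supported in $[0,1]$. Then $G=e^{-x^2}$. Integrating \eqref{Ric} from $+\infty$ and using $r\to0$, we get $r=1/2\lambda+\cO(\lambda^{-2})$ on $(0,1]$. Thus \eqref{Born} gives $W=i\,\widehat{qg}(2\lambda)/4\lambda^2+\cO(|\lambda|^{-3})$. If $\widehat{qg}$ has no power decay, then $\nu\ne\cO(|\lambda|^{-s})$ for every $s>2$.

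\item \emph{Gaussian rates.} For $v=ix$ we have $\hat g(2\lambda)=\sqrt\pi\,e^{-\lambda^2}$. On the other hand, it is proved in \cite[Sec.~2.2]{ANS} that
\[
\|(H_V-\lambda)^{-1}\|\sim\frac{\Gamma(1+m^2/2)}{2^{m^2/2}\,m}\,|\lambda|^{-m^2}e^{\lambda^2}.
\]
So $\nu\ne\cO(e^{-\lambda^2})$, and the criterion does not extend to all decreasing functions $\omega$. We do not characterise individual rates which are faster than every power.
\end{enumerate}
\end{example}

\end{document}
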